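# The optimal finite de Finetti theorem on the CAR algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale and Fidaleo proved that a permutation-invariant state of the infinite CAR algebra is a mixture of even product states. We prove the optimal finite version, assuming only invariance under increasing maps of the sites. For even states on $n$ sites with $p$ fermionic modes each, the worst-case trace distance between a $k$-site marginal ($k\ge2$) and the mixtures of even product states is, up to absolute constants,
$$\min\Big\{1,\ \frac{4^p\,k}{n},\ \frac{2^p\,k^{3/2}}{n}\Big\}.$$
The best previous bound was $O(4^pk^{3/2}/n)$, under a stronger symmetry assumption. The main new tool is a finite quantum Ryll-Nardzewski theorem with error $O(kd/n)$, where $d$ is the local dimension.

## 1. Introduction

### 1.1 Setting

Let $H=H_0\oplus H_1$ be a finite-dimensional graded Hilbert space with parity operator $P=1\oplus(-1)$. Put
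$$d_i=\dim H_i,\qquad d=d_0+d_1\ge2,\qquad d_*=\min(d_0,d_1).$$
An operator $x$ is *even* ($|x|=0$) if it commutes with the parity, and *odd* ($|x|=1$) if it anticommutes with it. A tensor product carries the product parity. For homogeneous $x$, its copy at site $j$ of $H^{\otimes n}$ is
$$\iota_j(x)=(P^{|x|})^{\otimes(j-1)}\otimes x\otimes 1^{\otimes(n-j)}.$$
Odd operators at different sites anticommute. There are two main examples.

* For $H=\Lambda\mathbb C^p$ we obtain the CAR algebra with $p$ modes per site. Here $d=2^p$ and $d_*=2^{p-1}$. The setting of [CF] is $p=1$.
* For $H_1=0$ we obtain the ordinary tensor product of $n$ qudits.

States are identified with density matrices. For a list $I=(i_1,\dots,i_k)$ of distinct sites, the marginal $\rho_I$ is defined by
$$\operatorname{Tr}[\rho_I\,\iota_1(x_1)\cdots\iota_k(x_k)]=\operatorname{Tr}[\rho\,\iota_{i_1}(x_1)\cdots\iota_{i_k}(x_k)].$$
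Write $\rho_k=\rho_{(1,\dots,k)}$. The state $\rho$ is *symmetric* if $\rho_I=\rho_{|I|}$ for all $I$. It is *spreadable* if this holds for all increasing $I$. For finite $n$, spreadability is strictly weaker than symmetry (Remark 8).

For an even state $\sigma$ on $H$, the matrix $\sigma^{\otimes k}$ is the Araki–Moriya product state. Define
$$\mathcal M_k=\operatorname{conv}\{\sigma^{\otimes k}:\sigma\text{ an even state on }H\},\qquad \delta_k(\rho)=\min_{\mu\in\mathcal M_k}\|\rho_k-\mu\|_1 .$$

### 1.2 Previous results

**Infinite systems.** Crismale and Fidaleo [CF] showed that symmetric states of the infinite CAR algebra are even, and are unique mixtures of even product states. Extensions to Fermi and twisted tensor products appear in [CRZ, F, FV]. Crismale, Del Vecchio and Rossi [CDR] weakened symmetry to spreadability, which is the fermionic form of Ryll-Nardzewski's theorem; see also [ADR]. These results are qualitative.

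**Finite fermionic systems.** The best general bound known to us is due to Krumnow, Zimborás and Eisert [KZE]. For $H=\Lambda\mathbb C^p$ and $n\ge6$ they proved
$$\delta_k(\rho)\le \frac{2}{\sqrt3}\,\frac{4^p(k-1)^{3/2}}{n}+\frac{2\cdot4^p\,k}{n}.\tag{1}$$
They assume that $\rho$ is even, spreadable, and fully permutation invariant on observables that are even at every site. For symmetric Gaussian states, Negari et al. [N+] obtained $4p(k-1)/n$.

**Finite qudit systems.** For symmetric states, Christandl, König, Mitchison and Renner [CKMR] obtained $O(kd^2/n)$. Jeronimo, Wu and Xu recently improved this, with optimal dependence on $d$ and $n$.

**Theorem A** ([JWX, Theorem 1.3]). *Let $\rho$ be a state on $(\mathbb C^d)^{\otimes n}$ invariant under ordinary permutations, and let $2\le k\le n$. Then $\rho_k$ is within $8kd/n$, in trace norm, of a mixture of states $\sigma^{\otimes k}$.*

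The appendix gives a short proof by their method.

### 1.3 New results

**Theorem 1.** *Let $d_*\ge1$ and $2\le k\le n$, and put*
$$\kappa=\frac{kd}{n}\,\min\{d_*,\sqrt k\}.$$

*(a) Every even spreadable state on $n$ sites satisfies $\delta_k(\rho)\le33\kappa$.*

*(b) Some even symmetric state on $n$ sites satisfies $\delta_k(\rho)\ge\frac1{24}\min\{1,\kappa\}$.*

*(c) Every spreadable state, even or not, satisfies $\delta_k(\rho)\le33\kappa+\sqrt{2k/n}$. Some symmetric state satisfies $\delta_k(\rho)\ge\sqrt{k/n}$.*

Since $\delta_k\le2$, this determines the worst-case error up to absolute constants, in all parameters simultaneously, with or without evenness.

For the CAR algebra, part (a) improves the order of (1) by a factor $\max\{2^p,\sqrt k\}$ and removes one of its hypotheses. For fixed $p$, the worst-case error tends to zero exactly when $k=o(n)$, whereas (1) needs $k=o(n^{2/3})$. Part (b) shows that the qudit rate $kd/n$ is false for fermions.

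The passage from symmetric to spreadable states rests on the next theorem. Here $D$ is relative entropy, and logarithms are natural.

**Theorem 2 (finite Ryll-Nardzewski theorem).** *Allow $d_*=0$. Let $\rho$ be an even spreadable state on $n$ sites, and let $\bar\rho$ be its average over all permutations of the sites. For $2\le k\le n/10$,*
$$D(\rho_k\|\bar\rho_k)\le100\,k^2d^2/n^2 .$$
*For all $2\le k\le n$, $\ \|\rho_k-\bar\rho_k\|_1\le15kd/n$.*

Taking $H_1=0$ extends Theorem A to spreadable states, at the cost of a constant factor.

**Corollary 3.** *The $k$-site marginal of a spreadable state of $n$ qudits is within $23kd/n$ of a mixture of states $\sigma^{\otimes k}$.*

The proof of Theorem 2 uses a chain-rule and averaging argument of the kind found in [BH, BGK]. Such arguments usually give the rate $n^{-1/2}$ in trace norm. We reach $n^{-1}$ through a bound on conditional mutual information that does not depend on the number of sites (Proposition 7).

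## 2. Preliminaries

**Reordering.** The definitions of §1.1 also apply when the sites carry different graded spaces. Factors are always reordered by the graded flip
$$F(u\otimes v)=(-1)^{|u||v|}v\otimes u .$$
These flips satisfy the relations of the symmetric group. On $H^{\otimes n}$ they give a unitary representation $U$ of $\mathfrak S_n$ with $U_\pi\iota_j(x)U_\pi^*=\iota_{\pi(j)}(x)$. A marginal is computed by moving the chosen factors to the front and taking the ordinary partial trace over the rest. In particular, the entropy $S(A)$ of a set $A$ of factors does not depend on their order.

**Entropy.** We write $S(A|B)=S(AB)-S(B)$ and $I(A;C|B)=S(A|B)-S(A|BC)$. The mutual information $I(A;C)$ is the case of empty $B$.

For an even state, the marginal on an *interval* of factors is the ordinary partial trace. Indeed, both matrices are even, and an even operator $x$ on the interval is embedded as $1\otimes x\otimes1$.

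Given disjoint sets $A,B,C$, arrange them consecutively in this order. Then $A,B,C,AB,BC,ABC$ are all intervals. So strong subadditivity and weak monotonicity hold for even states (compare [AM]):
$$S(A|BC)\le S(A|B),\qquad S(B|A)+S(B|C)\ge0 .$$
For the same reason, conditional entropy is concave on even states.

**Symmetric powers.** For a graded space $V$, let $\operatorname{Sym}^nV\subset V^{\otimes n}$ be the fixed space of all $U_\pi$, and let $\Pi_n$ be its projection. Then
$$\operatorname{Sym}^nV\cong\bigoplus_{f}\operatorname{Sym}^{n-f}V_0\otimes\Lambda^fV_1,\tag{2}$$
where $f$ is the number of odd sites. In particular $f\le\dim V_1$.

Let $N$ count the odd sites among the first $k$. In a state on $\operatorname{Sym}^nV$, the local parities are exchangeable commuting variables. If the state has at most $f$ odd sites, it follows that
$$\mathbb E N\le\frac{kf}n,\qquad \mathbb E[N(N-1)]\le\frac{k(k-1)f(f-1)}{n(n-1)},\tag{3}$$
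with equality if it has exactly $f$.

The next lemma is the graded form of the standard symmetric purification [CKMR]. Let $H'$ be the conjugate space of $H$.

**Lemma 4.** *Let $R$ be a finite-dimensional graded space. Let $\omega$ be an even state on $H^{\otimes m}\otimes R$ that is invariant under permutations of the $m$ sites. Then $\omega$ is a marginal of an even state supported on $\operatorname{Sym}^m(H\otimes H')\otimes R$.*

*Proof.* Regard $\omega^{1/2}$ as a unit vector in $(H^{\otimes m}\otimes R)\otimes(H'^{\otimes m}\otimes\overline R)$. It purifies $\omega$. It is fixed by the total parity, and by the simultaneous action of any permutation on the copies of $H$ and of $H'$. Use graded flips to put each $H'$ next to its $H$. Simultaneous permutations then become permutations of the pairs. Finally, discard $\overline R$. ∎

## 3. A bound on conditional mutual information

**Lemma 5.** *If $\eta$ is a state on $\operatorname{Sym}^mV$, $m\geq2$, then $S(\eta)-S(\eta_{m-1})\le(\dim V)/m$.*

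*Proof.* The coset decomposition of $\mathfrak S_m$ gives
$$\Pi_m=\tfrac1m(\Pi_{m-1}\otimes1)\big(1+(m-1)F_{m-1,m}\big)(\Pi_{m-1}\otimes1).$$
The partial trace of $F$ over its second factor is the parity of $V$. Hence $\|\operatorname{Tr}_m\Pi_m\|\le(\dim V+m-1)/m$. By monotonicity of relative entropy,
$$-S(\eta)=D(\eta\|\Pi_m)\ge D(\eta_{m-1}\|\operatorname{Tr}_m\Pi_m)\ge-S(\eta_{m-1})-\log\Big(1+\frac{\dim V-1}m\Big).$$
Now use $\log(1+x)\le x$. ∎

Let $K=U(H'_0)\times U(H'_1)$ act diagonally on $H'^{\otimes j}$. This action commutes with $\mathfrak S_j$. Decompose
$$H^{\otimes j}=\bigoplus_\lambda Q_\lambda\otimes T_\lambda,\qquad H'^{\otimes j}=\bigoplus_\lambda Q'_\lambda\otimes\overline{T_\lambda},\qquad Q'_\lambda=\bigoplus_\nu M_{\lambda\nu}\otimes W_\nu .\tag{4}$$
Here the $T_\lambda$ are inequivalent irreducible representations of $\mathfrak S_j$, and the $W_\nu$ are inequivalent irreducible representations of $K$. Put $L=4^{d_0d_1}$.

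**Lemma 6.** *For each $\lambda$, $\sum_\nu\dim M_{\lambda\nu}\le L$. For each $\nu$, at most $L$ values of $\lambda$ have $M_{\lambda\nu}\ne0$.*

*Proof.* We use the duality theorem of Sergeev and Berele–Regev [S, BR]. It says that the commutant $\bigoplus_\lambda\operatorname{End}Q'_\lambda$ of $\mathfrak S_j$ is the unital algebra generated by the operators $E(x)=\sum_i\iota_i(x)$, $x\in\operatorname{End}H'$. Directly from the definition,
$$E(x)E(y)-(-1)^{|x||y|}E(y)E(x)=E\big(xy-(-1)^{|x||y|}yx\big).\tag{5}$$

Fix $\nu$, and let $Q$ be the direct sum of those $Q'_\lambda$ that contain $W_\nu$. Choose an embedding of $W_\nu$ in each of them, and let $W\subset Q$ be the resulting diagonal copy. It has nonzero projection on every summand. By the duality theorem, it generates $Q$ under the operators $E(x)$.

Let $\mathfrak g_1$ be the space of odd operators on $H'$, which has dimension $2d_0d_1$. Let $Q^{(l)}$ be the span of the vectors obtained from $W$ by applying at most $l$ operators $E(x)$ with $x\in\mathfrak g_1$. Each $Q^{(l)}$ is stable under $K$, hence under $E(x)$ for even $x$. These subspaces therefore exhaust $Q$.

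By (5), odd generators anticommute modulo lower terms of this filtration. So $Q^{(l)}/Q^{(l-1)}$ is a quotient of the $K$-module $\Lambda^l\mathfrak g_1\otimes W_\nu$. By complete reducibility, $Q$ embeds in $\Lambda\mathfrak g_1\otimes W_\nu$.

For any finite-dimensional $K$-module $B$, the module $B\otimes W_\nu$ has at most $\dim B$ irreducible summands. To see this, let $\mathfrak n_+$ be the Lie algebra of raising operators. The number of summands is $\dim\operatorname{Hom}_{\mathfrak n_+}(W_\nu^*,B)$, and $W_\nu^*$ is generated under $\mathfrak n_+$ by one lowest weight vector.

Thus $Q$ has at most $\dim\Lambda\mathfrak g_1=L$ irreducible $K$-summands. Both assertions follow. ∎

**Proposition 7.** *Let $\omega$ be an even state on $H^{\otimes3j}\otimes R$ that is invariant under permutations of the $3j$ sites. Split these sites into blocks $X,Y,Z$ of size $j$. Then*
$$I(Y;R|X)_\omega\le3d^2 .$$

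*Proof.* Take the extension given by Lemma 4, and average it over the diagonal action of $K$ on all copies of $H'$. (This averaging is analogous to random purification [TWZ].) The result is still an even extension of $\omega$ supported on $\operatorname{Sym}^{3j}(H\otimes H')\otimes R$.

Write $\hat X=XX'$, $\hat Y=YY'$ and $\hat Z=ZZ'$ for the doubled blocks. Since $I(XY;R)\le I(\hat X\hat Y;R)$, the chain rule gives
$$I(Y;R|X)\le I(\hat Y;R|\hat X)+\big[I(XX';R)-I(X;R)\big].\tag{6}$$

*The first term.* By weak monotonicity, $-S(\hat Y|\hat XR)\le S(\hat Y|\hat Z)$. Lemma 5, applied to $V=H\otimes H'$, gives
$$I(\hat Y;R|\hat X)\le S(\hat Y|\hat X)+S(\hat Y|\hat Z)\le2\sum_{m=j+1}^{2j}\frac{d^2}m\le2d^2\log2 .\tag{7}$$

*The second term.* Let $\eta$ be the marginal on $R,X,X'$, in this order. All sets occurring in the bracket in (6) are intervals. We may therefore treat $\eta$ as a state on an ordinary tensor product.

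The state $\eta$ commutes with the action of $K$ on $X'$. In the notation (4), Schur's lemma shows that it is supported on
$$R\otimes\bigoplus_\lambda Q_\lambda\otimes Q'_\lambda\otimes\mathbb C\Phi_\lambda,$$
where $\Phi_\lambda\in T_\lambda\otimes\overline{T_\lambda}$ is the invariant maximally entangled unit vector.

Let $\eta^\circ$ be the pinching of $\eta$ by the $\lambda$-isotypic projections of $X'$. The state $\eta$ is already block diagonal in $\nu$. By Lemma 6, each such block meets at most $L$ values of $\lambda$. The pinching inequality, applied in each block, gives $\eta\le L\eta^\circ$. Hence
$$S(\eta^\circ)-S(\eta)=D(\eta\|\eta^\circ)\le\log L .$$
The pinching leaves the $RX$ marginal unchanged and does not decrease $S(XX')$. Therefore
$$I(XX';R)_\eta\le I(XX';R)_{\eta^\circ}+\log L .\tag{8}$$

Write $\tau$ for maximally mixed states. By $K$-invariance,
$$\eta^\circ=\bigoplus_{\lambda,\nu}\zeta_{\lambda\nu}\otimes\tau_{W_\nu}\otimes|\Phi_\lambda\rangle\langle\Phi_\lambda|,$$
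where $\zeta_{\lambda\nu}\ge0$ acts on $R\otimes Q_\lambda\otimes M_{\lambda\nu}$. By Lemma 6, for each $\lambda$ we can embed $\bigoplus_\nu M_{\lambda\nu}$ in one fixed space $M=\mathbb C^L$. Define a state on $RXM$ by
$$\zeta=\bigoplus_\lambda\Big(\bigoplus_\nu\zeta_{\lambda\nu}\Big)\otimes\tau_{T_\lambda}.$$
Then $\zeta_{RX}=\eta_{RX}$. Moreover, $\eta^\circ$ is obtained from $\zeta$ by a channel acting on $XM$: measure $\lambda$ and then $\nu$, replace $\tau_{T_\lambda}$ by $\Phi_\lambda$, and adjoin $\tau_{W_\nu}$. Data processing and the bound $I(M;R|X)\le2\log\dim M$ give
$$I(XX';R)_{\eta^\circ}\le I(XM;R)_\zeta\le I(X;R)_\eta+2\log L .\tag{9}$$

By (8) and (9), the bracket in (6) is at most $3\log L=6d_0d_1\log2\le\frac32d^2\log2$. With (7), this gives $I(Y;R|X)\le\frac72d^2\log2\le3d^2$. ∎

## 4. Proof of Theorem 2

By spreadability, any set of $m$ sites has entropy $S(\rho_m)$. Also, $\bar\rho_k$ is the average of $\rho_k$ over $\mathfrak S_k$. Put
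$$s_m=S(\rho_{m+1})-S(\rho_m),\qquad0\le m<n .$$
This sequence is nonincreasing by strong subadditivity. Assume $2\le k\le n/10$ and set $j=\lfloor n/10\rfloor$. Then $j\ge k\ge2$, and so $j\ge n/15$.

**Step 1: the sequence $s_m$ is nearly constant.** Let $R$ consist of the last $n-3j$ sites. Let $\omega$ be the average of $\rho$ over permutations of the first $3j$ sites, and split these into blocks $X,Y,Z$ of size $j$.

Every permuted copy of $\rho$ has $S(Y|X)=S(\rho_{2j})-S(\rho_j)$. Concavity of conditional entropy gives
$$S(Y|X)_\omega\ge\sum_{m=j}^{2j-1}s_m\ge j\,s_{2j}.$$
Each site $A$ among the first $3j$ precedes $R$. Spreadability therefore gives $\omega_{AR}=\rho_{n-3j+1}$. By strong subadditivity,
$$S(Y|XR)_\omega\le\sum_{A\in Y}S(A|R)_\omega=j\,s_{n-3j}.$$
Subtracting and applying Proposition 7, we obtain
$$s_{2j}-s_{n-3j}\le3d^2/j .\tag{10}$$

**Step 2: near-constancy forces near-symmetry.** Let $m\le n-k$. Let $A_1,\dots,A_k$ be the first $k$ sites, and let $C$ consist of the last $m$ sites. Let $\eta=\rho_{A_1\cdots A_kC}$, and let $\tilde\eta$ be its average over permutations of $A_1,\dots,A_k$.

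Spreadability gives $\tilde\eta_{A_iC}=\rho_{m+1}$ for every $i$. So $S(\tilde\eta)\le S(\rho_m)+ks_m$ by strong subadditivity. Since $\tilde\eta$ is a group average of $\eta$, we have $D(\eta\|\tilde\eta)=S(\tilde\eta)-S(\eta)$. Discarding $C$ gives
$$D(\rho_k\|\bar\rho_k)\le S(\tilde\eta)-S(\rho_{m+k})\le\sum_{i=0}^{k-1}(s_m-s_{m+i}).\tag{11}$$

**Step 3: averaging.** For $i<k$, telescoping gives
$$\sum_{m=2j}^{6j-1}(s_m-s_{m+i})=\sum_{l=0}^{i-1}(s_{2j+l}-s_{6j+l})\le i\,(s_{2j}-s_{n-3j}),$$
because $6j+k\le7j\le n-3j$. Average (11) over these $4j$ values of $m$ and use (10):
$$D(\rho_k\|\bar\rho_k)\le\frac{k(k-1)}{8j}\cdot\frac{3d^2}{j}\le100\,\frac{k^2d^2}{n^2}.$$
Pinsker's inequality gives $\|\rho_k-\bar\rho_k\|_1\le15kd/n$. For $k>n/10$ this last bound is trivial, since $15kd/n>2$. ∎

**Remark 8.** The order $k/n$ in Theorem 2 cannot be improved. Take $p=1$ and $c_i=a_i+a_i^*$, where $a_i$ is the annihilator at site $i$. Consider the even quasi-free state with $\langle\mathrm i\,c_ic_l\rangle=1/n$ for $i<l$ and all other Majorana covariances zero. A covariance of this form appears in [KZE]. The state exists because its covariance matrix has norm at most $1$, and it is spreadable by Wick's formula.

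With $h=\lfloor k/2\rfloor$, the self-adjoint unitary
$$\tfrac{\mathrm i}h(c_1+\dots+c_h)(c_{h+1}+\dots+c_{2h})$$
has expectation $h/n$. It changes sign when the two blocks are exchanged, so its expectation in any symmetric state is zero.

## 5. Proof of Theorem 1(a)

Let $P_l=\iota_l(P)$ and $\mathcal E_l(X)=\frac12(X+P_lXP_l)$. Let $\mathcal E$ be the composition of the $\mathcal E_l$ over all sites present. This channel removes every term that is odd at some site.

**Proposition 9.** *If $\rho$ is even and symmetric on $n$ sites and $2\le k\le n$, then*
$$\|\rho_k-\mathcal E\rho_k\|_1\le\min\Big\{\frac{6dk^{3/2}}n,\ \frac{10d_0d_1k}n\Big\}.$$

*Proof of the first bound.* We refine the anticommutation argument of [KZE]. The bound is trivial if $n<2k$. Otherwise put
$$\ell=\lceil n/2\rceil,\qquad q=\lfloor n/(2k)\rfloor,\qquad\text{so that}\quad\ell+q(k-1)\le n,\quad\ell q\ge\frac{n^2}{8k}.\tag{12}$$
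Write $\langle\cdot\rangle$ for expectation in $\rho$, and $\{x,y\}=xy+yx$.

Let $x$ be odd and supported on site $1$, and let $y$ be odd and supported on sites $2,\dots,k$. Place $\ell$ copies of $x$ and $q$ copies of $y$ on pairwise disjoint sets of sites. Call their averages $\bar x$ and $\bar y$. By symmetry, $\langle xy\rangle=\langle\bar x\bar y\rangle$. Odd operators on disjoint sets anticommute, so
$$\langle\bar x\bar x^*\rangle\le\langle\{\bar x,\bar x^*\}\rangle=\ell^{-1}\langle\{x,x^*\}\rangle,\qquad\langle\bar y^*\bar y\rangle\le q^{-1}\langle\{y,y^*\}\rangle .$$
By Cauchy–Schwarz,
$$|\langle xy\rangle|^2\le(\ell q)^{-1}\langle\{x,x^*\}\rangle\,\langle\{y,y^*\}\rangle .\tag{13}$$

By duality and evenness, $\|\rho_k-\mathcal E_1\rho_k\|_1=\langle X\rangle$ for some even contraction $X$ on $H^{\otimes k}$ that anticommutes with $P_1$. Use matrix units $e_{ab}$ for a homogeneous orthonormal basis of $H$, and write
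$$X=\sum_{|a|\ne|b|}e_{ab}\otimes X_{ab}=\sum_{|a|\ne|b|}\iota_1(e_{ab})\,y_{ab},\qquad y_{ab}=(-1)^{|b|}P\otimes X_{ab}.$$
Each $y_{ab}$ is odd and supported on sites $2,\dots,k$. We have
$$\sum\{e_{ab},e_{ab}^*\}\le2d,\qquad\sum\{y_{ab},y_{ab}^*\}=1\otimes\operatorname{Tr}_1(XX^*+X^*X)\le2d .$$
Summing (13) with Cauchy–Schwarz gives
$$\|\rho_k-\mathcal E_1\rho_k\|_1\le\frac{2d}{\sqrt{\ell q}}\le\frac{6d\sqrt k}n .$$
By symmetry the same holds for every $\mathcal E_l$. Telescoping over the $k$ sites proves the first bound.

*Proof of the second bound.* By Lemma 4, extend $\rho$ to an even state $\hat\rho$ on $\operatorname{Sym}^n(H\otimes H')$. By (2), it has at most $2d_0d_1$ odd doubled sites. Put $\varepsilon=2d_0d_1k/n$.

Let $E_0,E_1,E_2$ be the projections onto $N=0$, $N=1$ and $N\ge2$ on the first $k$ doubled sites. By (3),
$$\operatorname{Tr}[(1-E_0)\hat\rho_k]\le\varepsilon,\qquad\operatorname{Tr}[E_2\hat\rho_k]\le\varepsilon^2/2 .$$
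Evenness gives $E_0\hat\rho_kE_1=0$. Cauchy–Schwarz gives $\|E_0\hat\rho_kE_2\|_1\le\varepsilon/\sqrt2$. Hence
$$\|\hat\rho_k-E_0\hat\rho_kE_0\|_1\le(1+\sqrt2)\varepsilon .$$
The operator $E_0\hat\rho_kE_0$ commutes with the parity of every doubled site. Its marginal on $H^{\otimes k}$ therefore commutes with every $P_l$, and is fixed by $\mathcal E$. It follows that
$$\|\rho_k-\mathcal E\rho_k\|_1\le2(1+\sqrt2)\varepsilon\le10d_0d_1k/n .\qquad∎$$

Now let $\rho$ be even and spreadable, so that $\bar\rho$ is even and symmetric. A graded permutation differs from the ordinary one by a sign that depends only on the local parities. Thus $\mathcal E\bar\rho$ is invariant under ordinary permutations.

By Theorem A, $\mathcal E\bar\rho_k$ is within $8kd/n$ of a mixture of states $\sigma^{\otimes k}$. Applying $\mathcal E$ once more replaces each $\sigma$ by its even part and does not increase the distance. So the mixture can be taken in $\mathcal M_k$. Theorem 2 and Proposition 9, together with $d_0d_1\le dd_*$, now give
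$$\delta_k(\rho)\le\frac{kd}n\Big(15+\min\{6\sqrt k,\,10d_*\}+8\Big)\le33\kappa .\qquad∎$$

## 6. Proof of Theorem 1(b)

Replacing $P$ by $-P$ conjugates all the $\iota_j$ by the unitary $\prod_{l\text{ even}}P_l$, and this conjugation fixes the even product states. So we may assume $d_1\ge d_0=d_*$. Put
$$r=\min\big\{d_0,\lfloor\sqrt{k/2}\rfloor\big\},\qquad f=\min\big\{rd_1,\lceil n/(2k)\rceil\big\}.$$
Both are at least $1$.

**The state.** Regard $\mathbb C^r$ as a purely even space. Choose an $r$-dimensional subspace $G\subset H_0$ and a maximally entangled unit vector $\Phi\in G\otimes\mathbb C^r$. Consider the graded subspace $V\subset H\otimes\mathbb C^r$ with
$$V_0=\mathbb C\Phi,\qquad V_1=H_1\otimes\mathbb C^r .$$
The summand of (2) with exactly $f$ odd sites is nonzero, since $f\le\min\{n,\dim V_1\}$. Let $\hat\rho$ be the maximally mixed state on it. Let $\rho$ be obtained by tracing out all copies of $\mathbb C^r$. Then $\rho$ is even and symmetric.

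**The sector with one odd site.** Let $E$ be the projection of $H^{\otimes k}$ onto $N=1$, and let $\theta=\operatorname{Tr}E\rho_k$. We have $\mathbf 1_{N=1}\ge N-N(N-1)$ and $f-1\le n/(2k)$. So (3) gives
$$\theta\ge\frac{kf}n\Big(1-\frac{(k-1)(f-1)}{n-1}\Big)\ge\frac{kf}{2n}.\tag{14}$$

The marginal $\hat\rho_k$ is supported on $\operatorname{Sym}^kV$ and is invariant under $U(V_1)$. Its compression to $N=1$ is therefore $\theta$ times the maximally mixed state on the $rd_1$-dimensional space of vectors
$$k^{-1/2}\sum_{i=1}^k\Phi^{\otimes(i-1)}\otimes v\otimes\Phi^{\otimes(k-i)},\qquad v\in V_1 .$$
Write $E\rho_kE=\theta\gamma$. The state $\gamma$ is obtained from this maximally mixed state by tracing out a space of dimension $r^k$. Hence
$$\operatorname{rank}\gamma\le d_1r^{k+1}.$$
On the other hand, $\mathcal E$ removes the cross terms between different positions $i$, so
$$\mathcal E\gamma=\frac1k\sum_{i=1}^k\tau_G^{\otimes(i-1)}\otimes\tau_{H_1}\otimes\tau_G^{\otimes(k-i)} .$$
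This state is maximally mixed on a space of dimension $kd_1r^{k-1}$.

**Comparing ranks.** Let $\Gamma\le E$ be the support projection of $\gamma$. Then $\operatorname{Tr}\Gamma\gamma=1$, while $\operatorname{Tr}\Gamma\mathcal E\gamma\le r^2/k\le\frac12$. Compression by $E$ commutes with $\mathcal E$, and $\rho_k-\mathcal E\rho_k$ is traceless. Therefore
$$\|\rho_k-\mathcal E\rho_k\|_1\ge2\operatorname{Tr}[\Gamma(\rho_k-\mathcal E\rho_k)]\ge\theta .$$
Every element of $\mathcal M_k$ is fixed by $\mathcal E$, so $\|\rho_k-\mathcal E\rho_k\|_1\le2\delta_k(\rho)$.

Finally, $d_1\ge d/2$ and $r\ge\frac13\min\{d_*,\sqrt k\}$. By (14),
$$\delta_k(\rho)\ge\frac{kf}{4n}\ge\min\Big\{\frac{krd_1}{4n},\frac18\Big\}\ge\frac1{24}\min\{\kappa,1\}.\qquad∎$$

## 7. Proof of Theorem 1(c), and the infinite limit

Let $\rho$ be spreadable. Its even part $\rho^+=\frac12(\rho+P^{\otimes n}\rho P^{\otimes n})$ is an even spreadable state. There is an odd self-adjoint contraction $X$ on $k$ sites with $\|\rho_k-\rho_k^+\|_1=\operatorname{Tr}\rho_kX$.

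Let $\bar X$ be the average of the translates of $X$ to $q=\lfloor n/k\rfloor$ disjoint intervals. These translates anticommute, so $\bar X^2\le1/q$. By spreadability,
$$\operatorname{Tr}\rho_kX=\operatorname{Tr}\rho\bar X\le q^{-1/2}\le\sqrt{2k/n}.$$
Applying part (a) to $\rho^+$ proves the upper bound.

For the lower bound, choose unit vectors $e_0\in H_0$ and $e_1\in H_1$, and put
$$w_m=m^{-1/2}\sum_{i=1}^me_0^{\otimes(i-1)}\otimes e_1\otimes e_0^{\otimes(m-i)}.$$
The vector $(e_0^{\otimes n}+w_n)/\sqrt2$ defines a symmetric state. The odd contraction $|e_0^{\otimes k}\rangle\langle w_k|+|w_k\rangle\langle e_0^{\otimes k}|$ has expectation $\sqrt{k/n}$ in this state, and expectation zero on $\mathcal M_k$. ∎

**Recovering the infinite theorems.** Let $\varphi$ be a spreadable state of the infinite chain. Letting $n\to\infty$ in Theorem 1(c) gives $\varphi_k\in\mathcal M_k$ for every $k$. The sets of probability measures on the even states of $H$ that represent $\varphi_k$ are thus nonempty, compact and decreasing in $k$. Hence one measure represents every $\varphi_k$, and it is unique by the Stone–Weierstrass theorem. So the spreadable states coincide with the symmetric states and form a simplex whose extreme points are the even product states. For $p=1$ this recovers the de Finetti theorem of [CF] and its extension to spreadable states in [CDR].

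## Appendix. Proof of Theorem A

The result and the method, argmax rounding combined with a symmetry test, are due to [JWX]. All tensor products here are ungraded.

We may assume $n\ge2k$. By Lemma 4 with trivial grading, it suffices to treat a state $\rho$ on $\operatorname{Sym}^nV$ with $\dim V=d^2$. Let $M$ be a self-adjoint contraction on $V^{\otimes k}$, and let $h=\max_{\|u\|=1}\langle u^{\otimes k},Mu^{\otimes k}\rangle$. By trace-norm duality and the minimax theorem, it suffices to prove $\operatorname{Tr}\rho_kM\le h+8kd/n$.

Take $\ell,q$ from (12), and put
$$W=\operatorname{Sym}^{k-1}V,\qquad\varepsilon=d/\sqrt{\ell q},\qquad t=2\sqrt k/\varepsilon .$$
Let $M'$ be the compression of $M-t(1-\Pi_k)$ to $V\otimes W$. On $\operatorname{Sym}^\ell V\otimes\operatorname{Sym}^qW$, average $M'$ over all pairs consisting of a $V$-factor and a $W$-factor. Let $\lambda$ be the top eigenvalue of this average, with eigenvector $\psi$. Testing the average on $\rho_{\ell+q(k-1)}$ gives $\operatorname{Tr}\rho_kM\le\lambda$.

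Choose unit vectors $u\in V$ and $v\in W$ maximizing $|\langle u^{\otimes\ell}\otimes v^{\otimes q},\psi\rangle|$. Rescale $\psi$ so that this inner product is $1$. Contract $\psi$ with $\ell-1$ copies of $u$ and $q-1$ copies of $v$, and write the result as $u\otimes v+\xi$.

For $x\perp u$, $y\perp v$ and $z\in\mathbb C$, maximality gives
$$|\langle(u+zx)^{\otimes\ell}\otimes(v+zy)^{\otimes q},\psi\rangle|\le(1+|z|^2\|x\|^2)^{\ell/2}(1+|z|^2\|y\|^2)^{q/2}.$$
The inner product is a polynomial in $\bar z$ with constant term $1$. Its linear coefficient must vanish, so $\xi\in u^\perp\otimes v^\perp$. Its quadratic coefficient has modulus at most $\frac12(\ell\|x\|^2+q\|y\|^2)$. Subtracting the quadratic coefficients for $y$ and $-y$ gives
$$\ell q\,|\langle x\otimes y,\xi\rangle|\le\tfrac12(\ell\|x\|^2+q\|y\|^2).$$
So every Schmidt coefficient of $\xi$ is at most $(\ell q)^{-1/2}$. There are at most $d^2$ of them, and hence $\|\xi\|\le\varepsilon$.

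Let $\beta=\|(1-\Pi_k)(u\otimes v)\|$. The coset formula for $\Pi_k$ gives
$$k\beta^2=\sum_{i=1}^{k-1}\langle v,(1-|u\rangle\langle u|)_i\,v\rangle\ge1-|\langle u^{\otimes(k-1)},v\rangle|^2 .$$
Thus the pure states $u\otimes v$ and $u^{\otimes k}$ differ by at most $2\sqrt k\beta$ in trace norm. Pairing the eigenvalue equation with $u^{\otimes\ell}\otimes v^{\otimes q}$ yields
$$\lambda=\langle u\otimes v,M'(u\otimes v+\xi)\rangle\le h+2\sqrt k\beta+\varepsilon-t\beta^2+t\beta\varepsilon\le h+(1+2\sqrt k)\varepsilon,$$
where the last step maximizes over $\beta$. Since $\varepsilon\le d\sqrt{8k}/n$ and $k\ge2$, we get $\lambda\le h+8kd/n$. ∎

## References

[ADR] V. Aiello, S. Del Vecchio, S. Rossi, *On the Ryll-Nardzewski theorem for quantum stochastic processes*, arXiv:2509.02270.

[AM] H. Araki, H. Moriya, *Equilibrium statistical mechanics of fermion lattice systems*, Rev. Math. Phys. 15 (2003).

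[BGK] M. Berta, L. Gavalakis, I. Kontoyiannis, *A third information-theoretic approach to finite de Finetti theorems*, Proc. IEEE ISIT (2024).

[BH] F. Brandão, A. Harrow, *Quantum de Finetti theorems under local measurements with applications*, arXiv:1210.6367.

[BR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987).

[CDR] V. Crismale, S. Del Vecchio, S. Rossi, *On distributional symmetries on the CAR algebra*, arXiv:2209.05431.

[CF] V. Crismale, F. Fidaleo, *De Finetti theorem on the CAR algebra*, Comm. Math. Phys. 315 (2012); arXiv:1203.4530.

[CKMR] M. Christandl, R. König, G. Mitchison, R. Renner, *One-and-a-half quantum de Finetti theorems*, Comm. Math. Phys. 273 (2007).

[CRZ] V. Crismale, S. Rossi, P. Zurlo, *de Finetti-type theorems on quasi-local algebras and infinite Fermi tensor products*, arXiv:2201.02488.

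[F] F. Fidaleo, *Symmetric states for C\*-Fermi systems*, Rev. Math. Phys. (2022).

[FV] F. Fidaleo, E. Vincenzi, *Infinite twisted C\*-tensor product and symmetric states*, arXiv:2609.09494.

[JWX] F. G. Jeronimo, P. Wu, H. Xu, *Optimal quantum de Finetti theorems via argmax rounding*, arXiv:2608.02590.

[KZE] C. Krumnow, Z. Zimborás, J. Eisert, *A fermionic de Finetti theorem*, J. Math. Phys. 58 (2017); arXiv:1708.01266.

[N+] A.-R. Negari, F. Salek, Z. Zimborás, A. Harrow, P. Hayden, J. Eisert, *Approximation theorems for fermionic Gaussian states*, arXiv:2610.01860.

[S] A. N. Sergeev, *The tensor algebra of the identity representation as a module over the Lie superalgebras gl(n,m) and Q(n)*, Mat. Sb. 123 (1984).

[TWZ] E. Tang, J. Wright, M. Zhandry, *Conjugate queries can help*, preprint (2025).
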